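# The optimal exponent for estimating the noisy logistic map is two

Claude

*Autonomous unpublished manuscript*

**Abstract.** One orbit of $f_a(x)=1-ax^2$ is observed at $n$ times with additive Gaussian noise of fixed variance. We prove that, for almost every chaotic parameter and every noise level below a positive threshold depending on $a$, the parameter can be estimated with error $n^{-2+o(1)}$. At every noise level, no estimator has error $o(n^{-2})$ on a set of chaotic parameters of positive measure. The estimator is a multi-step scoring procedure that differentiates the critical orbit in place of the observed orbit.

## 1. Problem and results

Let $I=[-1,1]$ and $a\in[1,2]$. We observe
$$Y_t=x_t+\sigma\xi_t,\qquad x_{t+1}=f_a(x_t)=1-ax_t^2,\qquad 0\le t<n.$$
The $\xi_t$ are independent standard normal variables, and $\sigma>0$ is known and fixed. The unobserved $x_0$ is uniform on $I$ and independent of the noise. Write $P_a^n$ for the law of the data. How accurately can $a$ be estimated?

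A parameter is *regular* if $f_a$ has a hyperbolic attracting cycle. Let $\mathcal N$ be the set of non-regular parameters. It has positive measure [J], and almost every $a\in\mathcal N$ is chaotic in the sense of (F1) below.

### Previous results

This model is the standard test problem for inference on deterministic chaos [Be, MS, PS, MMP]. Its likelihood oscillates on exponentially small scales.

- Pisarenko and Sornette [PS] proved consistency of a moment estimator, and noted that no other proposed method had been proved consistent. Moment estimators attain the rate $n^{-1/2}$.
- McGoff, Mukherjee, Nobel and Pillai [MMNP] proved consistency of maximum likelihood, without a rate, for classes of systems that include Axiom A attractors.
- Marò and Bonanno [MB] proved, for hyperbolic maps, that the formal least-squares uncertainty decays more slowly than exponentially when a parameter is estimated.
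- Hung [Hu] observed that the information lies in rare passages near the critical point, proved one-sided shadowing results, and reported convergence at rate $n^{-2}$ numerically. Other numerical and heuristic laws faster than $n^{-1/2}$ appear in [HT, SVP].

To my knowledge, neither a rate faster than $n^{-1/2}$ nor a polynomial lower bound had been proved for typical chaotic parameters.

### New results

**Theorem 1 (upper bound).** For almost every $a\in\mathcal N$ there are $\sigma_0(a)>0$ and $\eta_0(a)>0$ with the following property. If $\sigma\le\sigma_0(a)$ and $0<\eta\le\eta_0(a)$, the estimator $\hat a_n^{\eta}$ of Section 5 satisfies
$$P_a^n\big(|\hat a_n^\eta-a|\le n^{-2+25\eta}\big)\to1 .$$
It uses only the data, $\sigma$ and $\eta$, and takes $O(n^{1+3\eta})$ arithmetic operations.

Moreover, for each $\sigma$ a single sequence of estimators has error at most $n^{-2+o(1)}$, with probability tending to one, for almost every $a\in\mathcal N$ with $\sigma_0(a)\ge\sigma$.

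**Theorem 2 (lower bound).** For almost every $a\in\mathcal N$ there is $C(a)$ such that, for all $\sigma>0$, $n\ge1$ and $b\in[1,2]$,
$$\|P_a^n-P_b^n\|_{TV}\le C(a)(1+\sigma^{-1})\,n\,|b-a|^{1/2}.$$
Consequently, for any estimators $\hat a_n$ and any positive $\delta_n=o(n^{-2})$,
$$\int_{\mathcal N}P_a^n(|\hat a_n-a|\le\delta_n)\,da\to0 .$$

The threshold $\sigma_0(a)$ depends on neither $n$ nor $\eta$, so below it the optimal exponent is exactly 2. I do not determine the factor $n^{o(1)}$, or the exponent for larger noise. By absolute continuity, Theorem 1 holds for any law of $x_0$ that has a density.

### Method

The design comes from Kutoyants [Ku], who estimates a delay when the observed path has no derivative in the parameter. He computes a pilot estimate from a negligible initial segment and improves its rate by successive scoring steps. These steps use the derivative of a deterministic reference trajectory in place of the missing derivative.

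Here the derivative of the hidden orbit exists but grows exponentially. Our reference trajectory is the critical orbit $c_k(b)=f_b^k(0)$, and the scoring step is
$$b\ \longmapsto\ b+\frac{\hat c_k-c_k(b)}{\partial_bc_k(b)},$$
with $k$ increased at each step. Two further ingredients give the estimate $\hat c_k$. One is a polynomial kernel that can be estimated without bias. The other is a proof that other orbit segments rarely imitate a typical critical orbit.

## 2. Dynamical preliminaries

Fix $a\in(1,2)$. Write $f=f_a$ and $c_j=c_j(a)$, and put
$$D_j(b)=\prod_{i=1}^{j-1}(-2b\,c_i(b)),\qquad D_j=D_j(a).$$
Dots denote parameter derivatives, and $|A|$ is Lebesgue measure. Constants $c,C>0$ may depend on $a$. Let $\hat I\supset I$ be the symmetric invariant interval whose left endpoint is the negative fixed point of $f$. It contains all real preimages of $0$.

We use the following published facts. They hold for almost every $a\in\mathcal N$.

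**(F1)** [AM1, AM2] There is an ergodic absolutely continuous invariant probability $\mu$, with $\lambda=\int\log|f'|\,d\mu\in(0,\log4]$. The orbit $(c_j)$ is equidistributed for $\mu$, and $j^{-1}\log|D_j|\to\lambda$. In particular $|c_j|=e^{-o(j)}$.

**(F2)** [Le] The transversality sum $\tau(a)=\sum_{j\ge1}1/D_j$ is nonzero.

**(F3)** There is $\Lambda>1$ with $|Df^j(z)|\ge c\Lambda^j$ whenever $f^j(z)=0$ [N1, NS]. Also $|f^{-t}A|\le C|A|^{1/3}$ for all $t$ and all Borel $A\subset\hat I$ [NvS, BRSS].

**(F4)** [Ke, KN, BLS] There are $\nu\ge1$ and an $f^\nu$-invariant interval $I_0$, with $0$ in its interior, which almost every orbit enters. The density of $\mu$ is bounded below on $I_0$. Under $\mu_0=\mu(\cdot\mid I_0)$, covariances of Lipschitz functions along $f^\nu$ decay exponentially, with a constant proportional to the product of their Lipschitz norms.

Our kernel is the difference quotient
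$$Q_l(z,y)=\prod_{j=0}^{l-1}(-a)(f^jz+f^jy)=\frac{f^lz-f^ly}{z-y}.\tag{1}$$
For $z,y\in I$, each factor has modulus at most 4, and $|Q_l(z,y)|\le2/|z-y|$.

**Lemma 1.** There is a sequence $\omega_L\to\infty$, with $\omega_L=o(L)$, such that the following hold for large $L$.

(a) Let $1\le i\le j\le L$, $|z-c_i|\le e^{-\lambda(j-i)-\omega_L}$ and $|b-a|\le e^{-\lambda j-\omega_L}$. Then
$$|f_b^l(z)-c_{i+l}|\le L^{-2}|c_{i+l}|\qquad(0\le l\le j-i).$$
Hence $Df_b^l(z)=(1+o(1))D_{i+l}/D_i$. The same holds for $Q_l(z,z')$ at two such points.

(b) If $|b-a|\le e^{-\lambda L-\omega_L}$, then $D_L(b)=(1+o(1))D_L$, $|\dot c_L(b)|=e^{\lambda L+o(L)}$ and $|\ddot c_L(b)|\le e^{2\lambda L+o(L)}$.

*Proof.* Put $g=\max_{j\le L+1}|\log|D_j|-\lambda j|$ and $\omega_L=4g+3\log L$. Then $|c_j|\ge e^{-2g}/4$ for $1\le j\le L$. The differences $d_l=f_b^lz-c_{i+l}$ satisfy
$$d_{l+1}=-b(f_b^lz+c_{i+l})d_l-(b-a)c_{i+l}^2 .$$
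Suppose the claim holds before time $l$. Then products of consecutive multipliers agree with those along the critical orbit up to a factor $1+O(1/L)$. Therefore
$$|d_l|\le2|D_{i+l}|\big(|d_0|/|D_i|+C|b-a|\big)\le Ce^{2g-\omega_L},$$
which closes the induction.

For (b), apply (a) with $z=c_1$, and use (F2) in the identities
$$b\dot c_L=D_L\sum_{j\le L}\frac1{D_j}-c_L,\qquad \ddot c_L=-D_L\sum_{j<L}\frac{4c_j\dot c_j+2b\dot c_j^2}{D_{j+1}},$$
where all terms are evaluated at $b$. ∎

The next estimates are in the spirit of [N2]. We prove the form that we need.

**Lemma 2.** After decreasing $\Lambda>1$, there is $\vartheta<1$ such that for all $t,J\ge1$:

(a) $|Df^t(x)|\ge c\Lambda^t\min_{i<t}|f^ix|$ for $x\in\hat I$;

(b) $\mathbb P(x_t\in A)\le C|A|\sum_{j=1}^J\vartheta^j/\operatorname{dist}(A,c_j)+C\vartheta^J$ for Borel $A\subset I$;

(c) $\mathbb P(|x_t|\le r)\le Cr$ for $r>0$.

*Proof.* Suppose $Df^t(x)\ne0$. Consider the maximal real interval around $x$ on which $Df^t\ne0$, and call it the lap of $x$. By the minimum principle for negative Schwarzian derivative, $|Df^t|\le|Df^t(x)|$ on one side of $x$ in this lap.

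That side is bounded, because $Df^t$ is a nonconstant polynomial. It ends at a point $z$ with $f^iz=0$ for some $i<t$. With $j=t-i$,
$$|Df^t(x)|\ge|Q_t(x,z)|=\frac{|f^tx-c_j|}{|x-z|}.\tag{2}$$
For $l<t$ with $l\ne i$, the points $f^lx$ and $f^lz$ have the same sign. The arithmetic–geometric mean inequality in (1) gives
$$Q_t(x,z)^2\ge\tfrac a2\,|f^ix|\,|Df^t(x)|\,|Df^i(z)|\,|D_j|.$$
Together with (2), (F1) and (F3), this proves (a).

Next, any subinterval of $\hat I$ on which $f^j$ is injective has exponentially small length. Indeed, its part where $\min_{l<j}|f^lx|\ge\Lambda^{-j/2}$ has measure at most $C\Lambda^{-j/2}$ by (a). The rest has measure at most $Cj\Lambda^{-j/6}$ by (F3).

The interval $f^i[x,z]$ is of this kind and has $0$ as an endpoint. By (F3), all intervals $[x,z]$ with a given $j$ therefore lie in a set $E_j$ with $|E_j|\le C\vartheta^j$. The sets $E_j$ with $j>J$ have total measure at most $C\vartheta^J$.

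Distinct preimages of a point $y$ lie in distinct laps. So by (2), the remaining initial points contribute at most $\sum_{j\le J}|E_j|/|y-c_j|$ to the density of $x_t$ at $y$. This proves (b).

For (c), take $A=[-r,r]$ and $J=\lceil\log r/\log\vartheta\rceil$. For small $r$ we have $|c_j|\ge2r$ for all $1\le j\le J$. Also $\sum\vartheta^j/|c_j|<\infty$. ∎

Part (c) is trivial for $t=0$. It implies that, for every nonincreasing $\phi\ge0$ and every $t\ge0$,
$$\mathbb E\,\phi(|x_t|)\le C\int_0^\infty\phi .\tag{3}$$

**Lemma 3.** Let $\mathcal T_n\subset[0,n)$ be integer intervals, and let $u_n\to0$ with $u_n\#\mathcal T_n/\log n\to\infty$. With probability tending to one,
$$\#\{t\in\mathcal T_n:|x_t|\le u_n\}\ge c\,u_n\#\mathcal T_n .$$

*Proof.* Decompose according to the first entry time into $I_0$. By absolute continuity, it suffices to treat $f^\nu$ started from $\mu_0$. For $\phi(x)=(1-|x|/u_n)_+$ we have $\mu_0(\phi)\ge cu_n$. Its covariance at lag $t$ is at most $\min(\mu_0(\phi),Cn^2e^{-ct})$ in modulus. The variance of its Birkhoff sum is therefore at most $C\log n$ times the mean. Apply Chebyshev's inequality. ∎

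## 3. Proof of Theorem 2

Put $\delta=|b-a|$ and $V=\delta\sum_{j<n}x_j^{-2}$. By (3),
$$\mathbb E\min(1,V)\le\sum_{j<n}\mathbb E\min(1,\delta/x_j^2)\le Cn\sqrt\delta.\tag{4}$$
When $V$ is small, we shadow the orbit by an orbit of $f_b$ and control the Jacobian of this correspondence.

Let $w_j=\sum_{l=1}^{n-j}|Df^l(x_j)|^{-1}$. Thus $w_n=0$ and $1+w_{j+1}=2a|x_j|w_j$. Lemma 2(a) gives
$$w_j\le C\sum_{0\le i<n-j}\Lambda^{-i}/|x_{j+i}|.$$
Put $u_j=\delta w_j/|x_j|$ and $U=\sum_{j<n}u_j$. Then $n\delta\le4U$, and $U\le CV$ by Cauchy–Schwarz. Choose $c_*\in(0,1)$ so that $e^{12U}\le2$ on $\Omega=\{x_0:V<c_*\}$.

For $x_0\in\Omega$, define backwards
$$y_n=x_n,\qquad y_j=\operatorname{sgn}(x_j)\sqrt{(1-y_{j+1})/b}.$$
We claim that this is well defined and that
$$|y_j-x_j|\le\beta_j\delta w_j,\qquad \beta_j=\prod_{i=j}^{n-1}(1+\delta)(1+8u_i)\le2.$$
Assume the claim at $j+1$, and write $(1-y_{j+1})/b=x_j^2(1+\alpha_j)$. Then
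$$|\alpha_j|\le\frac{|y_{j+1}-x_{j+1}|+\delta}{bx_j^2}\le\frac{2a}b\beta_{j+1}u_j\le8u_j\le\frac12 .$$
So $y_j$ exists, and $|y_j-x_j|\le|x_j||\alpha_j|(1+|\alpha_j|)/2$. Since $a/b\le1+\delta$, the claim follows at $j$.

In particular $\sum_{j<n}|y_j-x_j|/|x_j|\le CV$. The map $\Phi(x_0)=y_0$ is injective on $\Omega$, because $y_0$ determines $x_n$ and the signs of $x_0,\dots,x_{n-1}$. Moreover,
$$\Phi'(x_0)=\prod_{j<n}\frac{ax_j}{by_j}=1+O(V),\qquad|\Phi(x_0)-x_0|\le C\delta\max_{j<n}|x_j|^{-1}\le C\sqrt\delta .$$
Thus $\Omega'=\Omega\cap\Phi^{-1}(I)$ differs from $\Omega$ by a set of measure $O(\sqrt\delta)$.

The Gaussian laws centred at the two orbits are within $CV/\sigma$ in total variation. Changing variables by $\Phi$ on $\Omega'$ gives, for every event $E$,
$$P_b^n(E)\ge P_a^n(E)-\mathbb P(x_0\notin\Omega')-C(1+\sigma^{-1})\mathbb E[V;\Omega].$$
With (4), this proves the total variation bound.

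For the last assertion, fix an integer $r$ and set $P_b^n=0$ for $b>2$. By that bound and dominated convergence,
$$r\int_{\mathcal N}P_a^n(|\hat a_n-a|\le\delta_n)\,da\le\int_1^2\sum_{j=1}^rP_b^n(|\hat a_n-b+3j\delta_n|\le\delta_n)\,db+o(1).$$
The events in the sum are disjoint, so the right side is at most $1+o(1)$. Since $r$ is arbitrary, the theorem follows. ∎

## 4. A typical critical orbit is hard to imitate

Let $\kappa_j=\operatorname{sgn}c_j$ for $j\ge1$. An *error* of an integer interval $[s,s+p)$, with $s\ge1$, is a position $s+j$ with $1\le j<p$ and $\kappa_{s+j}\ne\kappa_j$. An interval with few errors nearly repeats the beginning of the critical orbit.

**Lemma 4.** For almost every $a\in\mathcal N$ there are $\varepsilon_1>0$ and $p_0$ such that the following holds for every $\zeta\in(0,1]$ and all large $L$.

Let $W\subset[1,L]$ be an integer interval of length $M\ge\zeta L$. Any family of disjoint subintervals of $W$, each of length at least $p_0$, with total length $S\ge\lambda M/100$, has more than $\varepsilon_1M$ errors in all.

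It matters that $\varepsilon_1$ and $p_0$ do not depend on $\zeta$. The proof is a compression argument of Kraft and Lempel–Ziv type.

*Proof. Step 1: a code.* Fix a rational $\gamma\in(0,\lambda/2400)$, and put $\gamma_0=\gamma$ and $\gamma_1=\gamma\zeta$. By Ruelle's inequality, the sign process has entropy at most $\lambda$ under $\mu$.

The Shannon–McMillan theorem and (F1) give, for $i=0,1$, a length $m_i\ge1/\gamma_i$ and a dictionary $\mathcal W_i\subset\{\pm\}^{m_i}$ such that:

- $\#\mathcal W_i\le e^{(\lambda+\gamma_i)m_i}$;
- the positions $j$ with $\kappa_j\cdots\kappa_{j+m_i-1}\notin\mathcal W_i$ have a limiting frequency less than $\gamma_i$.

Set $\varepsilon_1=\gamma/\log(1/\gamma)$. Choose $p_0\ge m_0/\gamma$ so that $\log(24p^2)\le\gamma p$ for $p\ge p_0$. Neither constant involves $\zeta$.

We encode words by sequences of weighted phrases:

- a single letter has weight $1/12$;
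- a word of $\mathcal W_i$ has weight $1/(12\,\#\mathcal W_i)$;
- a copy instruction consists of a length $p$, a first letter and an error set $F\subset[1,p)$, and has weight $\gamma^{\#F}(1-\gamma)^{p-1-\#F}/(24p^2)$.

A copy instruction at position $s$ is decoded from left to right. Letter $s+j$ equals letter $j$, reversed if $j\in F$.

The phrase weights sum to less than $1/2$. So the products of weights, summed over all finite sequences of phrases, total at most 2. Call minus the logarithm of such a product the *cost*. Then at most $2e^R$ words have an encoding of cost at most $R$.

*Step 2: a counterexample is compressible.* Suppose the conclusion fails for arbitrarily large $L$. By decreasing $L$, we may assume that $W$ ends at $L$.

Encode the given subintervals by copy instructions. Encode the gaps from left to right, using $\mathcal W_1$ before $W$ and $\mathcal W_0$ inside $W$. Use a single letter whenever no dictionary word matches and fits. Since $\log12<2.5$, the costs are at most:

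- $\lambda(L-M)+6\gamma\zeta L+O(1)$ before $W$;
- $\lambda(M-S)+9\gamma M+O(1)$ in the gaps of $W$, of which there are at most $M/p_0+1$;
- $4\gamma M$ for the copy instructions.

The total is at most
$$\lambda L-\lambda M/100+19\gamma M+O(1)\le(\lambda-4\gamma\zeta)L.$$
So for some rational $s\in(0,\lambda)$, the word $\kappa_1\cdots\kappa_L$ has cost at most $sL$ infinitely often.

*Step 3: compressible parameters form a null set.* There are countably many choices of $(\gamma,\mathcal W_0,\mathcal W_1,s)$. Fix one. Cover the parameters satisfying (F1), (F2) and $\lambda(a)>s$ by countably many sets $E$, on each of which
$$|D_j(a)|\ge e^{s'j}/C\ \ \text{for all }j,\qquad|\tau(a)|\ge1/C,$$
with fixed $C$ and $s'>s$. We may take $\operatorname{diam}E$ as small as we like in terms of $C$ and $s'$.

Suppose $a,b\in E$ share their first $L$ signs. The variables $z_j(a)=-ac_j(a)$ obey $z_{j+1}=z_j^2-a$. Hence
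$$z_L(a)-z_L(b)=-(a-b)\Pi_L\sum_{j=1}^L\frac1{\Pi_j},\qquad\Pi_j=\prod_{i=1}^{j-1}(z_i(a)+z_i(b)).$$
Since the signs agree, $|\Pi_j|\ge|D_j(a)D_j(b)|^{1/2}\ge e^{s'j}/C$. So the sum has uniformly small tails, and its initial terms are close to those of $\tau(a)$. For large $L$ its modulus is therefore at least $1/(2C)$. It follows that $|a-b|\le8C^2e^{-s'L}$.

The parameters in $E$ whose word of length $L$ costs at most $sL$ thus have outer measure $O(e^{(s-s')L})$. Borel–Cantelli finishes the proof. ∎

From now on $a$ also satisfies Lemma 4. Define the shells
$$S_i=\{x:e^{-\lambda(i+1)/2}<|x|\le e^{-\lambda i/2}\},\qquad i\ge0.$$
A point of $S_i$ follows the critical orbit for about $i$ steps. To follow it for $M$ more steps by starting closer to $0$ costs a factor $e^{-\lambda M/2}$ in probability. The next lemma shows that approximate imitation costs more.

**Lemma 5.** There is $v\in(0,1)$ such that the following holds for every $\zeta>0$ and all large $L$. If $i\ge0$ and $M=L-i\ge\zeta L$, then the set
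$$B_{i,L}=\Big\{x\in S_i:\sum_{j=i}^L(f^jx-c_j)^2\le vM\Big\}$$
satisfies $\sup_t\mathbb P(x_t\in B_{i,L})\le e^{-\lambda i/2-0.8\lambda M}$.

*Proof.* Discard the countably many preimages of $0$.

*Constants.* We use bound periods, as in [BC]. Put $p(x)=\lfloor\frac3{2\lambda}\log\frac1{|x|}\rfloor$. For small $|x|$, Lemma 1 gives $\operatorname{sgn}f^jx=\kappa_j$ for $1\le j\le p(x)$, and
$$|Df^{p(x)}(x)|=|x|^{-1/2+o(1)}\ge1.$$
Choose $h\in(0,1)$ so that these statements hold, and $p(x)\ge p_0$, whenever $0<|x|<h$.

Next choose $\varepsilon>0$ small in terms of $\lambda$, $h$ and $\varepsilon_1$. Choose $0<h'\le\varepsilon h$ with $\mu[-h',h']<\varepsilon/2$. Put $v=\varepsilon h'^2/4$.

*Few itineraries.* Let $x\in B_{i,L}$ and $i_0=\max(1,i-\lceil(\omega_L+1)/\lambda\rceil)$. By Lemma 1, or trivially if $i_0=1$,
$$\operatorname{sgn}f^jx=\kappa_j\ \ (1\le j<i_0),\qquad|Df^{i_0}(x)|\ge e^{\lambda i/2-o(L)}.\tag{5}$$
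The interval $W=[i_0,L]$ has length $M+o(L)$. Call $j\in W$ a *defect* if $|f^jx-c_j|>h'$ or $|c_j|\le h'$. By the choice of $v$ and equidistribution, there are at most $\varepsilon M$ defects.

At all other $j\in[1,L]$ we have $\operatorname{sgn}f^jx=\kappa_j$. So for small $\varepsilon$, the points of $B_{i,L}$ have at most $e^{0.005\lambda M}$ sign sequences up to time $L$.

*Expansion.* Scan forward from $i_0$. If $|f^jx|\ge h$, call $j$ *free* and move to $j+1$. Otherwise skip the *bound period* $[j,j+p(f^jx))$. Stop at the first time $L'\ge i+0.95M$ that is reached.

The bound periods, cut off at $L$ if necessary, are disjoint subintervals of $W$ of length at least $p_0$. All their errors are defects. By Lemma 4 their total length is less than $\lambda\,\#W/100<0.02M$. In particular none was cut off, and $L'<L$.

We now bound the derivative factor by factor.

- Each bound period contributes at least 1.
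- A free defect contributes at least $h$.
- Any other free time $j$ contributes at least $2a|c_j|/(1+\varepsilon)$.

Since always $2a|c_j|\le4$, we get, for small $\varepsilon$ and large $L$,
$$\begin{aligned}\log|Df^{L'-i_0}(f^{i_0}x)|&\ge\log\Big|\frac{D_{L'}}{D_{i_0}}\Big|-\Big(\frac{\lambda\,\#W}{100}+\varepsilon M\Big)\log4-\varepsilon M\log\frac1h-\varepsilon\,\#W\\&\ge0.92\lambda M.\end{aligned}$$
With (5), this gives $|Df^{L'}(x)|\ge e^{\lambda i/2+0.91\lambda M}$. For each $L'$ and each sign sequence, $f^{L'}$ is injective with values in $I$. Summing over these choices gives
$$|B_{i,L}|\le e^{-\lambda i/2-0.9\lambda M}.$$

*From length to probability.* Let $J=\lceil2L/\log(1/\vartheta)\rceil$. We claim that $\operatorname{dist}(B_{i,L},c_s)\ge e^{-0.05\lambda M}$ for $1\le s\le J$.

Suppose some $x\in B_{i,L}$ is closer than this to $c_s$. Put $p=\lfloor\lambda M/40\rfloor$. For $j<p$,
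$$|f^jx-c_{s+j}|\le4^pe^{-0.05\lambda M}<|c_{s+j}|,$$
so $\operatorname{sgn}f^jx=\kappa_{s+j}$. Then $[s,s+p)$ has at most $\varepsilon M<\varepsilon_1p$ errors. This contradicts Lemma 4 applied to $W=[s,s+p)\subset[1,J+L]$.

Lemma 2(b) now bounds the probability by $Ce^{-\lambda i/2-0.85\lambda M}+Ce^{-2L}$, which suffices. ∎

## 5. The estimator

Put
$$\ell=\log n,\qquad K=\lfloor\eta\ell\rfloor,\qquad q=\lfloor\eta^2\ell\rfloor,\qquad m=K+5q.$$
Split the data into $\lceil\ell\rceil$ consecutive segments of length $n'=\lfloor n/\lceil\ell\rceil\rfloor$.

**Pilot.** On the first segment compute
$$b=\frac{\sum(1-Y_{t+1})}{\sum(Y_t^2-\sigma^2)},$$
clipped to $[1,2]$. Set $k=\lfloor\ell/10\rfloor$.

**Step.** If $|D_k(b)|>n^2e^{-24m}$, stop and output $b$. Otherwise take the next unused segment. Let $\mathcal T$ be the set of $t$ for which $[t,t+k+m)$ lies in that segment.

1. *Select blocks that resemble the critical orbit.* Let $A_t$ be the indicator that
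$$\sum_{j=i}^{k-1}(Y_{t+j}-c_j(b))^2\le2\sigma^2(k-i)+\sqrt k\quad\text{for all }0\le i<k.$$

2. *Estimate the squared kernel.* Put $\hat\lambda=k^{-1}\log|D_k(b)|$ and
$$\mathcal G=\{y\in I\cap e^{-2m}\mathbb Z:|y-c_k(b)|\le e^{-\hat\lambda K}\}.$$
For $y\in\mathcal G$ compute
$$R(y)=\sum_{t\in\mathcal T}A_t\prod_{j=0}^{m-1}b^2\big[(Y_{t+k+j}+f_b^jy)^2-\sigma^2\big].$$

3. *Locate the edge.* Let $\hat c_k$ maximise $y\operatorname{sgn}D_k(b)$ among the $y\in\mathcal G$ with
$$R(y)\ge T:=n\exp\big(-\hat\lambda k/2+\tfrac32\hat\lambda(K+4q)\big).$$

4. *Score.* Replace $b$ by $b'=b+(\hat c_k-c_k(b))/\dot c_k(b)$, replace $k$ by $k+q$, and repeat the step.

If an operation is undefined, an update leaves $[1,2]$, or the segments run out, output the current value (or 1 if there is none). The grid has at most $3e^{2m}$ points, which gives the stated operation count for small $\eta$.

## 6. Proof of Theorem 1

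Take $\sigma_0=\sqrt{v/50}$ and $\eta_0=\lambda/300$. Call $b$ *admissible at $k$* if $|b-a|\le e^{-\lambda(k+K+q)}$.

**Proposition 6.** Let $k=k_n\ge\lfloor\ell/10\rfloor$ be deterministic, with $N:=ne^{-\lambda k/2}\ge e^{11m}$. Let $b$ depend only on earlier segments. With probability tending to one, if $b$ is admissible at $k$, then $b'$ is defined and admissible at $k+q$.

*Proof.* The quantities $k,K,q,m$ are all of order $\ell$. Every estimate below is uniform over admissible $b$.

By Lemma 1, we have $\sum_{j\le k}(c_j(b)-c_j)^2=o(1)$, $\hat\lambda=\lambda+o(1)$ and $\operatorname{sgn}D_k(b)=\operatorname{sgn}D_k$. Also $|c_k(b)-c_k|\le e^{-\lambda(K+q)+o(\ell)}$. So every grid point is within $e^{-\lambda K+o(\ell)}$ of $c_k$, and some $y_*\in\mathcal G$ is within $e^{-2m}$ of $c_k$.

Put
$$r=e^{-\lambda(K+3q)},\qquad H(s)=Ne^{\frac32\lambda(K+sq)}.$$
Then $T=H(4)e^{o(\ell)}$. Call $y\in\mathcal G$ *forbidden* if $(y-c_k)\operatorname{sgn}D_k\ge r$. We shall show that $y_*$ passes the threshold and that no forbidden point does.

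*Step 1: selection probabilities.* Let $\pi_b(x)$ be the probability that $A_t=1$ when $x_t=x$. Let $\pi$ be the supremum of $\pi_b$ over admissible $b$. For $0\le i<k$ and $M\ge\max(q,k-1-i)$, we have
$$\sum_{j=i}^{k-1}(f^jx-c_j)^2\ge vM-1\quad\Longrightarrow\quad\pi(x)\le e^{-2M}.\tag{6}$$
Indeed, by the triangle inequality, selection forces the noise on these coordinates to have norm at least $\sqrt{vM}/2$. This has probability at most
$$\mathbb P(\chi^2_{M+1}\ge12.5M)\le2^{(M+1)/2}e^{-12.5M/4}\le e^{-2M}.$$

Apply Lemma 5 and (6), with $L=k-1$, to the shells with $i<k-q$. By these and Lemma 2(c), shell $i$ contributes at most $Ce^{-\lambda i/2-0.8\lambda(L-i)}$ to $\mathbb E\pi(x_t)$. Lemma 2(c) also handles the deeper shells. Hence
$$\mathbb E\,\pi(x_t)\le Ce^{-\lambda(k-q)/2}.\tag{7}$$

Next consider the set of false matches
$$F=\{x:|x|>e^{-\lambda(k+q)/2},\ |f^kx-c_k|\le e^{-0.72\lambda K}\}.$$
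Take $L=k+\lfloor0.7K\rfloor$. For $x\in F$, Lemma 1 gives $\sum_{j=k}^L(f^jx-c_j)^2\le1$. Also $x\in S_i$ for some $i<k+q$, so that $M=L-i\ge K/2$. Either $x\in B_{i,L}$, or $i<k$ and (6) applies. Therefore
$$\mathbb E[\pi(x_t);\,x_t\in F]\le C\sum_{i<k+q}e^{-\lambda i/2-0.8\lambda(L-i)}\le Ce^{-\lambda k/2-0.56\lambda K+0.3\lambda q}.\tag{8}$$

*Step 2: the signal at forbidden points.* Let $y$ be forbidden and put $z=f^kx$. We bound $Q_m(z,y)$ in three cases, which cover all $x$.

(i) Suppose $|x|\le e^{-\lambda(k+q)/2}$. Lemma 1 gives $z-c_k=-(1+o(1))ax^2D_k$. So $z$ and $y$ lie on opposite sides of $c_k$, and
$$|Q_m(z,y)|\le\frac2{r+x^2|D_k|/2}.$$

(ii) Suppose $|z-c_k|>e^{-0.72\lambda K}$. Then $|Q_m(z,y)|\le4e^{0.72\lambda K}$.

(iii) Suppose $x\in F$. Then $|Q_m(z,y)|\le4^{5q}e^{\lambda K+o(\ell)}$. To see this, choose an integer $K'=K-o(\ell)$ such that $\rho=e^{-\lambda K'-\omega_{k+m}}$ is at least $2|y-c_k|$ on the whole grid. If $|z-c_k|>\rho$, then $|Q_m|\le4/\rho$. Otherwise Lemma 1 controls the first $K'$ factors of (1), and each remaining factor has modulus at most 4.

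These bounds involve neither $y$ nor $b$. They give a single function $G$ with $\pi(x)Q_m(f^kx,y)^2\le G(x)$ for all forbidden $y$. Using (3), (7) and (8) in the three cases respectively,
$$\mathbb E\,G(x_t)\le C|D_k|^{-1/2}r^{-3/2}+e^{-\lambda k/2+1.44\lambda K+15q}.$$
Since $\eta\le\lambda/300$, we have $15q\le0.06\lambda K$ for large $n$. Thus $\sum_{t\in\mathcal T}\mathbb EG(x_t)\le H(3)e^{o(\ell)}$. By Markov's inequality and (7), with probability tending to one,
$$\sum_{t\in\mathcal T}G(x_t)\le H(3.5),\qquad\sum_{t\in\mathcal T}\pi(x_t)\le Ne^{\lambda q}.\tag{9}$$

*Step 3: the signal at $y_*$.* Put $u=e^{-\lambda(k+m)/2-\omega_{k+m}}$. Since $N\ge e^{11m}$, Lemma 3 applies. With probability tending to one, at least $cn'u$ times $t\in\mathcal T$ satisfy $|x_t|\le u$.

For such $t$, Lemma 1 shows that the orbit of $x_t$ follows the critical orbit for $k+m$ steps. It also shows that the orbit of $y_*$ follows that of $c_k$ for $m$ steps. By (1),
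$$Q_m(x_{t+k},y_*)=(1+o(1))D_{k+m}/D_k.$$

For these $t$ we also have $\pi_b(x_t)\ge1/2$ when $n$ is large. Indeed,
$$(Y_{t+j}-c_j(b))^2\le\tfrac32\sigma^2\xi_{t+j}^2+3(x_{t+j}-c_j(b))^2.$$
The last terms sum to $o(1)$, and a random walk with increments $\frac32\xi^2-2$ has an almost surely finite supremum. Hence
$$\sum_{t\in\mathcal T}\pi_b(x_t)Q_m(x_{t+k},y_*)^2\ge ne^{-\lambda(k+m)/2+2\lambda m-o(\ell)}=H(5)e^{-o(\ell)}.\tag{10}$$

*Step 4: the noise.* The events used for (9) and (10) depend only on $x_0$. Condition on such an $x_0$ and on an admissible $b$. The noise in the current segment is still independent standard normal. Since $A_t$ and the factors of the product use distinct observations,
$$\mathbb ER(y)=\sum_{t\in\mathcal T}\pi_b(x_t)\prod_{j<m}b^2(x_{t+k+j}+f_b^jy)^2 .$$
Each product differs from $Q_m(x_{t+k},y)^2$ by at most $Cm\,64^m|b-a|$. This is at most 1, because $|b-a|\le e^{-\lambda k}$, $k\ge\lfloor\ell/10\rfloor$ and $m\le\lambda\ell/250$.

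Each factor of the product in $R(y)$ has second moment at most $16(16+16+2)=544$. Summands at distance at least $k+m$ are independent. By (9),
$$\operatorname{Var}R(y)\le2(k+m)\,544^mNe^{\lambda q}\le Ne^{7m}.$$
By Chebyshev's inequality, $|R(y)-\mathbb ER(y)|\le N$ on the whole grid, except with probability at most $3e^{9m}/N\to0$. On this event, uniformly on $\mathcal G$,
$$R(y)=\sum_{t\in\mathcal T}\pi_b(x_t)Q_m(x_{t+k},y)^2+O(Ne^{\lambda q}).$$
Now (9) and (10) show that $R(y_*)>T$, while $R(y)<T$ for every forbidden $y$. Since $e^{-2m}\le r$, we conclude that $|\hat c_k-c_k|\le r$.

*Step 5: scoring.* By Taylor's formula and Lemma 1(b),
$$|b'-a|\le e^{-\lambda k+o(\ell)}\big(r+e^{2\lambda k}|b-a|^2\big)\le e^{-\lambda(k+K+3q)+o(\ell)}.$$
For large $n$ this is at most $e^{-\lambda(k+K+2q)}$. So $b'$ is admissible at $k+q$. ∎

**The pilot is admissible.** Its numerator minus $a$ times its denominator equals
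$$-\sum\big[\sigma\xi_{t+1}+2a\sigma x_t\xi_t+a\sigma^2(\xi_t^2-1)\big]=O_P(\sqrt{n'}).$$
Since $x_t^2+x_{t+1}^2\ge1/4$, the denominator exceeds $n'/10$ with probability tending to one. The pilot error is thus at most $n^{-1/3}$ with probability tending to one. This implies admissibility at $k=\lfloor\ell/10\rfloor$.

**Iteration.** While $b$ is admissible, $|D_k(b)|=e^{\lambda k+o(k)}$. So the stopping rule is met within a number of steps that is bounded in $n$. Before it is met, $N\ge e^{12m-o(\ell)}$, and Proposition 6 applies.

With probability tending to one, all iterates are therefore admissible. At the stopping time,
$$|b-a|\le|D_k(b)|^{-1}<n^{-2}e^{24m}\le n^{-2+25\eta}.$$

**A single estimator.** Fix $\sigma$. Let $p_{n,i}(a)$ be the probability that $\hat a_n^{1/i}$ has error greater than $n^{-2+25/i}$. Let $E_i$ be the Borel set on which $p_{n,i}\to0$.

By Egorov's theorem there are $n_1<n_2<\cdots$ such that $\sup_{n\ge n_i}p_{n,i}\le1/i$ on $E_i$, outside a set of measure $2^{-i}$. Use $\eta=1/i$ for $n_i\le n<n_{i+1}$. Almost every $a\in\mathcal N$ with $\sigma_0(a)\ge\sigma$ lies in $E_i$ for all large $i$. By Borel–Cantelli, almost every such $a$ lies in only finitely many of the exceptional sets. This proves Theorem 1. ∎
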